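\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\OK}{{\mathscr O}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{A Short Reduction of Symplectic Modular Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OK$ be a euclidean domain with fraction field $K$.  We give a
short, elementary proof that the top homology of the Tits building of
$Sp_{2n}(K)$ is spanned by unimodular symbols, a theorem due to
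Gunnells for number rings.  The proof removes lines from a cycle one
at a time, and uses only linear algebra and division with remainder.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

\subsection{}
Let $K$ be a number field with ring of integers $\OK$, and let $\B$ be
the Tits building of $Sp_{2n}(K)$.  Each $m\in Sp_{2n}(K)$ determines
an oriented apartment of $\B$, and so a class
$[m]\in\tilde H_{n-1}(\B;\Z)$, called a \emph{modular symbol}.  The
symbols with $m\in Sp_{2n}(\OK)$ are called \emph{unimodular}.

Extending the work of Ash and Rudolph on $SL_n$ \cite{ash.rudolph},
Gunnells showed that the unimodular symbols span
$\tilde H_{n-1}(\B;\Z)$ when $\OK$ is euclidean
\cite[Theorem 4.11]{gunnells}.  This gives an explicit finite set of
generators for the top cohomology of every torsion-free subgroup of
finite index in $Sp_{2n}(\OK)$.

\subsection{}
In this paper we give a simpler proof of this theorem, valid over
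every euclidean domain (Theorem \ref{main}).  The simplification comes
from reducing an arbitrary cycle instead of a single symbol.

Fix a nonzero $x\in\OK^{2n}$, and measure the line through a primitive
vector $v$ by the norm of $\langle x,v\rangle$.  Given a nonzero
cycle, choose a largest line $L$ among its vertices.  It is not
orthogonal to $x$ (Lemma \ref{span}).  By induction on $n$, the link
of $L$ in the cycle is a combination of unimodular symbols of
$L^\perp/L$.  Division with remainder lifts each of these to a
unimodular symbol in which all lines other than $L$ are smaller than
$L$ (Lemma \ref{lift}).  Subtracting the lifts removes $L$, and we
repeat until nothing is left.

The argument needs no relation among modular symbols, no normal form
for matrices, and no connectivity theorem.  It does not use the
theorems of Ash--Rudolph or Solomon--Tits, or even the case $n=1$.

\subsection{Related work}\label{related}
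We know of three earlier proofs.  Gunnells \cite{gunnells} establishes
a subdivision relation for symbols by a case analysis of chambers, and
combines it with the Ash--Rudolph reduction, a symplectic Hermite
form, and an induction on links.  T\'oth \cite{toth} treats the
Chevalley groups other than $G_2$, $F_4$, and $E_8$.  He finds a
presentation of the homology of the building, and then clears
denominators one prime at a time by commutator calculations.  Gentili
\cite{gentili} gives an account of this method and extends it to the
three remaining types.  Br\"uck and Sroka \cite{brueck.sroka} treat
$\OK=\Z$ by means of highly connected complexes of lines, building on
theorems of Putman \cite{putman} and Church--Putman
\cite{church.putman}.

Our ingredients have the following precedents.  Induction through the
link of a line already appears in \cite{gunnells}.  The idea of
measuring vectors by one coordinate, and reducing the neighbors of a
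largest vector modulo that vector, is Maazen's \cite{maazen}; see also
\cite[\S4.1]{church.putman}.  There it is applied to complexes of
partial bases, whereas we apply it directly to cycles in the building.
The second half of the proof of Lemma \ref{span} could be replaced by
the contractibility of the restricted building of
\cite[\S2]{brueck.sroka}.  The link map of \S\ref{links} is a
component of the coaction studied in \cite{mpp}, and
Remark \ref{basis} is an integral counterpart of Reeder's
decomposition \cite[Proposition 1.1]{reeder}.

\section{Modular symbols}\label{symbols}
This section recalls the definitions, and the relation between symbols
and cohomology.

\subsection{}\label{building}
Let $K$ be a field, and let $V$ be a $K$-vector space of dimension
$2n$ with a nondegenerate alternating form $\langle\ ,\ \rangle$.  The
simplices of the building $\B$ of $V$ are the flags of nonzero
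isotropic subspaces.  Its top simplices, the \emph{chambers}, are the
isotropic flags
\[
F=(F_1\subset\dots\subset F_n),\qquad \dim F_i=i.
\]
We put $F_0=0$.  Note that $F_n^\perp=F_n$.

Write $\St(V)=\tilde H_{n-1}(\B;\Z)$.  Since $\B$ has dimension $n-1$,
this is the group of finite integral combinations $z=\sum z(F)F$ of
chambers with zero boundary.  Let $d_i$ be the linear operator that
deletes $F_i$ from each chamber.  Different $d_i$ produce flags with
different sets of dimensions, so $z$ is a cycle if and only if
\begin{equation}\label{cycle}
d_iz=0\qquad\text{for } 1\leq i\leq n.
\end{equation}
We allow $n=0$.  Then the only chamber is the empty flag, and
$\St(0)=\Z$.

\subsection{}
A \emph{symplectic basis} of $V$ is a basis
$m=(v_1,\dots,v_n;v_{\bar n},\dots,v_{\bar 1})$ such that
$\langle v_k,v_{\bar k}\rangle=-\langle v_{\bar k},v_k\rangle=1$ for
$1\leq k\leq n$, and all other pairings vanish.  Consider the
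sequences $I=(i_1,\dots,i_n)$ that contain exactly one of $k$ and
$\bar k$ for each $k$.  Let $\varepsilon(I)$ be the sign of the
permutation obtained by erasing the bars, multiplied by $-1$ for each
bar.  The \emph{modular symbol} of $m$ is
\begin{equation}\label{symbol}
[m]=\sum_I\varepsilon(I)\,
\bigl(Kv_{i_1}\subset Kv_{i_1}+Kv_{i_2}\subset\dots\subset
Kv_{i_1}+\dots+Kv_{i_n}\bigr).
\end{equation}
The terms of $d_j[m]$ cancel in pairs: exchange $i_j$ and $i_{j+1}$ if
$j<n$, and add or remove the bar on $i_n$ if $j=n$.  Thus
$[m]\in\St(V)$.  It is the fundamental cycle of the apartment of $m$,
and so is the symbol of \cite{gunnells}, up to the choice of
orientation.  When $V=K^{2n}$, we identify a matrix in $Sp_{2n}(K)$
with the symplectic basis formed by its columns.

\subsection{}\label{cohomology}
The following facts play no part in the proof of Theorem \ref{main}.
Let $K$ be a number field with ring of integers $\OK$, let $V=K^{2n}$,
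and let $\bar X$ be the Borel--Serre bordification of the symmetric
space of $Sp_{2n}(K\otimes_\Q\mathbb R)$.  By
\cite[\S8.4]{borel.serre}, $\partial\bar X$ is homotopy equivalent to
$\B$, and $\tilde H_{n-1}(\partial\bar X;\Z)\cong\St(V)$ as
$Sp_{2n}(K)$-modules.  In \cite{gunnells} the symbols are viewed in
$\partial\bar X$ through this isomorphism.

Let $\Gamma\subset Sp_{2n}(\OK)$ be torsion-free of finite index, with
cohomological dimension $N$.  Projection and Lefschetz duality give a
$\Gamma$-invariant map
\[
\Phi\colon\St(V)\cong H_n(\bar X,\partial\bar X)\longrightarrow
H_n(\Gamma\backslash\bar X,\Gamma\backslash\partial\bar X)\cong
H^N(\Gamma;\Z),
\]
and Ash proved that $\Phi$ is surjective \cite{ash}.

\section{Cycles in the building}\label{cycles}
In this section $K$ is any field and $n\geq1$.

\subsection{}\label{links}
Let $L\subset V$ be a line, that is, a one-dimensional subspace.  Then
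$L^\perp/L$ is a symplectic space of dimension $2n-2$, and its
chambers correspond bijectively to the chambers $F$ of $V$ with
$F_1=L$.  The \emph{link} of $L$ in a cycle $z\in\St(V)$ is
\[
z_L=\sum_{F:\,F_1=L}z(F)\,(F_2/L\subset\dots\subset F_n/L).
\]
The equations \eqref{cycle} with $i\geq2$, restricted to flags that
begin with $L$, say that $z_L\in\St(L^\perp/L)$.

We say that $L$ \emph{occurs} in $z$ if $z_L\neq0$, or equivalently if
$L=F_1$ for some chamber with $z(F)\neq0$.  Only finitely many lines
occur in $z$.  The lines occurring in a symbol $[m]$ are the $2n$
lines $Kv_i$.  Collecting the terms of \eqref{symbol} with $i_1=1$, we
find
\begin{equation}\label{link}
[m]_{Kv_1}=[m'],\qquad\text{where }
m'=(v_2,\dots,v_n;v_{\bar n},\dots,v_{\bar 2})\bmod Kv_1.
\end{equation}

\begin{lemma}\label{span}
Let $z\in\St(V)$ be nonzero.  If $x\in V$ is orthogonal to every line
occurring in $z$, then $x=0$.
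\end{lemma}

\begin{proof}
Let $S$ be the nonempty set of chambers $F$ with $z(F)\neq0$.  By
\eqref{cycle}, for each $F\in S$ and each $1\leq i\leq n$ there is an
$F'\in S$ that differs from $F$ in exactly the $i$th place.  By
dimension,
\[
F_i+F_i'=F_{i+1}\quad(\text{if } i<n),\qquad F_i\cap F_i'=F_{i-1}.
\]
By hypothesis $x\perp F_1$ for all $F\in S$.  The first equation and
induction on $i$ show that $x\perp F_i$ for all $F\in S$ and all $i$.
Hence $x\in F_n^\perp=F_n$ for all $F\in S$.  The second equation and
descending induction on $i$ now show that $x\in F_i$ for all $F\in S$
and all $i$.  In particular $x\in F_0=0$.
\end{proof}

\section{Finiteness}\label{finiteness}
From now on $\OK$ is a euclidean domain with fraction field $K$.  Thus
there is a function $\|\ \|\colon\OK\to\Z^{\geq0}$, vanishing exactly
at $0$, such that for all $a,b\in\OK$ with $b\neq0$ we have
$\|a-qb\|<\|b\|$ for some $q\in\OK$.  It need not be multiplicative.

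\subsection{}\label{lattices}
A \emph{symplectic lattice} is a free $\OK$-module $\Lambda$ of rank
$2n$ with an alternating form that is \emph{perfect}, meaning that it
identifies $\Lambda$ with its dual.  Put $V=\Lambda\otimes K$.  A
symbol $[m]\in\St(V)$ is \emph{unimodular} if $m$ is a symplectic
$\OK$-basis of $\Lambda$.  For the standard lattice $\OK^{2n}$ this
means that $m\in Sp_{2n}(\OK)$.

If the form is perfect on a submodule $M\subset\Lambda$, then
\begin{equation}\label{split}
\Lambda=M\oplus(\Lambda\cap M^\perp),
\end{equation}
because for each $y\in\Lambda$ the functional
$\langle y,\ \rangle$ on $M$ is represented by a unique element of
$M$.  The form is then perfect on the second summand as well.

A vector of $\Lambda$ is \emph{primitive} if it belongs to a basis of
$\Lambda$.  Since $\OK$ is a principal ideal domain, every line
$L\subset V$ contains a primitive vector $v$.  Since the form is
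perfect, $\langle v,w\rangle=1$ for some $w\in\Lambda$.  Taking
$M=\OK v+\OK w$ in \eqref{split}, we see that
\[
\Lambda_L:=(\Lambda\cap L^\perp)/\OK v\;\cong\;\Lambda\cap M^\perp
\]
is a symplectic lattice of rank $2n-2$, with
$\Lambda_L\otimes K=L^\perp/L$.

\begin{definition}\label{height}
Fix a nonzero $x\in\Lambda$.  The \emph{height} of a line $L\subset V$
is
\[
h(L)=\min\bigl\{\,\|\langle x,v\rangle\|\bigm|
v\in\Lambda\cap L\text{ primitive}\,\bigr\}.
\]
\end{definition}

Thus $h(L)=0$ if and only if $x\perp L$.

\begin{lemma}\label{lift}
Suppose $h(L)>0$, and let $m'$ be a symplectic basis of $\Lambda_L$.
Then $\Lambda$ has a symplectic basis $m$ such that $[m]_L=[m']$, and
such that every line other than $L$ occurring in $[m]$ has height less
than $h(L)$.
\end{lemma}

\begin{proof}
Choose a primitive $v_1\in L$ with $\|\langle x,v_1\rangle\|=h(L)$.
Call $y\in\Lambda$ \emph{reduced} if $\|\langle x,y\rangle\|<h(L)$.
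Dividing $\langle x,y\rangle$ by $\langle x,v_1\rangle\neq0$, we see
that any $y$ becomes reduced after subtracting a suitable
$\OK$-multiple of $v_1$.

We may therefore lift the vectors of $m'$ to reduced vectors
$v_2,\dots,v_{\bar 2}$ in $\Lambda\cap L^\perp$.  The lifts have the
same pairings as the vectors of $m'$, so the form is perfect on their
span $M$.  Choose $w\in\Lambda$ with $\langle v_1,w\rangle=1$.  Since
$v_1\perp M$, we may assume by \eqref{split} that $w\perp M$.
Subtracting a multiple of $v_1$ preserves both of these conditions,
and turns $w$ into a reduced vector $v_{\bar 1}$.

Now $m=(v_1,\dots,v_n;v_{\bar n},\dots,v_{\bar 1})$ has the Gram
matrix of a symplectic basis.  This matrix is invertible over $\OK$,
so $m$ is a basis of $\Lambda$.  Its vectors other than $v_1$ are
primitive and reduced, and $[m]_L=[m']$ by \eqref{link}.
\end{proof}

\begin{example}\label{sp4}
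We show how the two lemmas work together.  Let $\Lambda=\Z^4$, with
symplectic basis $(e_1,e_2;e_{\bar 2},e_{\bar 1})$, and let $x=e_1$.
Put $v=e_2+2e_{\bar 1}$ and $u=e_1+2e_{\bar 2}$, and consider
\[
z=[v,e_2;u/2,-e_1/2].
\]
The only line of positive height in $z$ is $\Q v$, of height $2$.  Its
link is the unimodular symbol $[-e_{\bar 1};u]$ modulo $v$, which
lifts to $[m_1]=[v,-e_{\bar 1};u,e_{\bar 2}]$.  The only line of
positive height in $z-[m_1]$ is $\Q e_{\bar 1}$, of height $1$.  Its
link is $[e_2;e_{\bar 2}]$ modulo $e_{\bar 1}$, which lifts to
$[m_2]=[e_{\bar 1},e_2;e_{\bar 2},-e_1]$.  No line of positive height
occurs in $z-[m_1]-[m_2]$, so $z=[m_1]+[m_2]$ by Lemma \ref{span}.
\end{example}

\subsection{}
The same procedure proves the main result.

\begin{theorem}\label{main}
Let $\Lambda$ be a symplectic lattice of rank $2n$ over a euclidean
domain $\OK$, and let $V=\Lambda\otimes K$.  Then the unimodular
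symbols span $\St(V)$ over $\Z$.  In particular, for the building $\B$
of $Sp_{2n}(K)$, the group $\tilde H_{n-1}(\B;\Z)$ is spanned by the
classes $[m]$ with $m\in Sp_{2n}(\OK)$.
\end{theorem}

\begin{proof}
We use induction on $n$.  For $n=0$ the symbol of the empty basis
generates $\St(0)=\Z$.  Let $n\geq1$, and define heights using any
nonzero $x\in\Lambda$.

Let $z\in\St(V)$ be nonzero.  Let $H$ be the greatest height of a line
occurring in $z$, let $r$ be the number of lines of height $H$
occurring in $z$, and let $L$ be one of them.  By Lemma \ref{span} we
have $H>0$.  By the induction hypothesis there is a finite expression
\[
z_L=\sum_\alpha c_\alpha[m'_\alpha],\qquad c_\alpha\in\Z,
\]
in which the $m'_\alpha$ are symplectic bases of $\Lambda_L$.  Lift
each $m'_\alpha$ to a symplectic basis $m_\alpha$ of $\Lambda$ by
Lemma \ref{lift}, and put
\[
z'=z-\sum_\alpha c_\alpha[m_\alpha].
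\]
Then $z'_L=0$, so $L$ does not occur in $z'$.  Any line that occurs in
$z'$ but not in $z$ has height less than $H$.  Hence either $z'=0$, or
the pair $(H,r)$ for $z'$ is lexicographically smaller than that for
$z$.  Repeating this step, we reach $0$ after subtracting finitely
many integer multiples of unimodular symbols.
\end{proof}

\begin{corollary}\label{finite}
Let $K$ be a number field whose ring of integers $\OK$ is euclidean.
Let $\Gamma\subset Sp_{2n}(\OK)$ be a torsion-free subgroup of finite
index and cohomological dimension $N$.  Then $H^N(\Gamma;\Z)$ is
spanned by the finitely many classes $\Phi([m])$, where $m$ runs over
representatives of $\Gamma\backslash Sp_{2n}(\OK)$.
\end{corollary}

\begin{proof}
The map $\Phi$ of \S\ref{cohomology} is surjective, and
$\Phi([\gamma m])=\Phi([m])$ for $\gamma\in\Gamma$.  Now apply
Theorem \ref{main}.
\end{proof}

\begin{remark}\label{basis}
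The proof shows more: $\St(V)$ has a $\Z$-\emph{basis} of unimodular
symbols.  For each line $L$ of positive height, choose such a basis of
$\St(L^\perp/L)$ by induction, and fix one lift of each of its members
as in Lemma \ref{lift}.  These lifts span $\St(V)$ by the proof of
Theorem \ref{main}.  Suppose that they satisfy a nontrivial linear
relation, and take $L$ of greatest height among the lines whose lifts
appear in it.  Then $L$ does not occur in the terms lifted from other
lines.  Taking the link of $L$ therefore gives a nontrivial relation
in the chosen basis of $\St(L^\perp/L)$, a contradiction.
\end{remark}

\end{document}
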